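\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{The sharp scaled minimax risk of sparse estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation, under $\ell_q^q$ loss, of an $s$-sparse Gaussian mean in $\R^p$ whose non-zero entries have magnitude at least $a$. We determine the minimax risk up to a factor $1+o(1)$ as $s/p\to0$, uniformly in $a$ and with no lower bound on $s$. The answer is the value of an estimation problem on a half-line. It yields a necessary and sufficient condition for matching the oracle that knows the support, and it shows that hard thresholding is not sharp. One estimator attains the minimax risk without knowing $a$ or $s$ when $s\to\infty$, whereas sharp adaptation to $a$ is impossible for bounded $s$. For Gaussian design and squared loss, we find the exact order of the sample size at which the same formula holds.
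\end{abstract}

\section{Introduction}
\subsection{Statement of the problem}

Our main object is the Gaussian sequence model
\begin{equation}\label{eq:seq}
Y=\beta+\xi,\qquad \xi\sim\mathcal N(0,\mathbb I_p).
\end{equation}
Some results concern the regression model
\begin{equation}\label{eq:reg}
Y=X\beta+\xi,\qquad \xi\sim\mathcal N(0,\mathbb I_n),
\end{equation}
where the design $X\in\R^{n\times p}$ is observed and independent of $\xi$. The noise level is known and equal to one. For a level $\sigma$, replace $a$ by $a/\sigma$ below and multiply all risks by $\sigma^q$.

Write $S_\beta$ for the support of $\beta$. For $1\le s\le p$, $a>0$ and a fixed $q\ge1$, let
\[
\Omega_{s,a}=\{\beta\in\R^p:\ |S_\beta|\le s,\ |\beta_j|\ge a\text{ for all }j\in S_\beta\},
\]
\[
\cR(\hat\beta,a)=\sup_{\beta\in\Omega_{s,a}}\E_\beta\|\hat\beta-\beta\|_q^q,
\qquad \phi_q(s,a)=\inf_{\hat\beta}\cR(\hat\beta,a).
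\]
The quantity $\phi_q$ is the \emph{scaled minimax risk} of Ndaoud \cite{N19}. We denote its analogue in model \eqref{eq:reg} by $\phi_q^X$. An oracle that knows the support has minimax risk $sm_q$, where $m_q=\E|Z|^q$ and $Z\sim\mathcal N(0,1)$. As in \cite{N19}, \emph{exact estimation} means attaining the risk $(1+o(1))sm_q$.

The risk falls from $s\lambda^q$ to $sm_q$ as $a$ crosses a short window around
\[
\lambda=\sqrt{2\log(p/s)}.
\]
We answer three questions about this window.
\begin{itemize}
\item What is $\phi_q(s,a)$, with its exact constant, for every $a$?
\item At which value of $a$ does exact estimation become possible?
\item Can the exact constant be attained without knowing $a$ and $s$?
\end{itemize}
The proofs are collected in the Appendix.

\medskip\noindent{\bf Notation.}
Let $\varphi$ be the density of $Z$, let $Q(x)=\P(Z>x)$, and set
\[
\kappa(a)=\lambda^qQ(a-\lambda),\qquad t_\pm=\lambda\pm\lambda^{-1/2},\qquad x_\lambda=2\sqrt{q\log\lambda},\qquad d=\lfloor p/s\rfloor .
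\]
Unless stated otherwise, limits are taken as $s/p\to0$; bounded $s$ is allowed. We write $u\sim v$ if $u/v\to1$. The letters $c,C$ denote positive constants that do not depend on $n,p,s,a,\beta$. The $j$th column of $X$ is $X_j$, the subscript $-j$ deletes index $j$, and $\delta_0$ is the unit mass at zero. Finally, $\cG$ is the countable set of continuous, compactly supported, piecewise linear functions on $\R$ with rational vertices.

\subsection{Related literature}
The asymptotics $s\lambda^q$ for sparse vectors without a magnitude constraint is classical \cite{DJHS,J}. The following results are closest to ours.
\begin{itemize}
\item The main result of \cite{N19} places $\phi_q$ between $(1/4+o(1))\Phi_o$ and $(1+o(1))\Phi_o$ for an explicit function $\Phi_o$, assuming $s\ge8q\log\log p$. The upper bound uses hard thresholding. The adaptive result of that paper uses $s$ and is rate optimal outside the transition window.
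\item In \cite{N20}, the constants for $q=2$ are obtained when $|a/\lambda-1|$ is bounded away from zero. This is done for nearly isometric designs, including Gaussian ones with $s\lambda^2=o(n)$, by iterative thresholding. Under the same sample size condition, \cite{GGWM} finds the sharp expected risk for Gaussian design without a magnitude constraint.
\item Hamming loss on such classes is studied in \cite{BNST,BMNT,NT}. In \cite{ACR}, the minimax multiple testing risk and the normalized Hamming risk at $a=\lambda+x$ are shown to tend to $Q(x)$, with adaptation to $s$. This explains the form of $\kappa(a)$. Estimation requires relative precision even when $Q(x)$ is of order $\lambda^{-q}$.
\item Adaptation to sparsity by false discovery rate thresholding is due to \cite{ABDJ}. Minimax estimation of a normal mean subject to a small risk at one point is studied in \cite{Bickel}, and improvements of the positive part estimator of a non-negative mean in \cite{SS}.
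\end{itemize}

\subsection{Main contribution}
For a measurable rule $T:\R\to\R$, let $r(T,\theta)=\E|T(\theta+Z)-\theta|^q$. For $\kappa\ge0$ define
\begin{equation}\label{eq:V}
v(T,\kappa)=\max\Big\{\kappa+r(T,0),\ \sup_{\theta\ge0}r(T,\theta)\Big\},
\qquad V_q(\kappa)=\inf_Tv(T,\kappa).
\end{equation}
Our main result, Theorem~\ref{th:main}, is that
\[
\boxed{\ \phi_q(s,a)=(1+o(1))\,s\,V_q\big(\lambda^qQ(a-\lambda)\big)\quad\text{uniformly in }a>0.\ }
\]
This removes both the factor $4$ and the condition on $s$ from \cite{N19}, and it covers the window excluded in \cite{N20}.

One might expect the risk to be $s(m_q+\kappa(a))$, the oracle risk plus the cost of missed entries. This is false. When $\kappa(a)$ is bounded, only entries within $o(1)$ of the boundary value $a$ are missed at a noticeable cost. At that boundary, the constraint $|\beta_j|\ge a$ allows a risk below $m_q$, and the saving pays for part of the missed entries. Formula \eqref{eq:V} is the optimal trade-off. In particular, exact estimation remains possible until $\kappa(a)$ reaches a positive constant $\kappa_q^*$.

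We then show that the formula can be attained adaptively if and only if $s\to\infty$. Lastly, we extend it to Gaussian design when $n\gg\lambda^3(s+\sqrt{\log\lambda})$, and we prove that this condition is necessary for $q=2$.

\section{Lower bounds with the exact constant}

For a finitely supported positive measure $\mu$ on $\R$, its Bayes risk is
\begin{equation}\label{eq:B}
B(\mu)=\inf_T\int r(T,\theta)\mu(d\theta)
=\int_\R\min_{z\in\R}\int|z-\theta|^q\varphi(y-\theta)\,\mu(d\theta)\,dy .
\end{equation}
We begin with the properties of $V_q$.

\begin{lemma}\label{lem:V}
Let $G$ range over the finitely supported probability measures on $[0,\infty)$.
\begin{enumerate}
\item[(i)] $V_q(\kappa)=\sup_G\{B(G)+\kappa G(\{0\})\}$. Thus $V_q$ is convex, non-decreasing and $1$-Lipschitz.
\item[(ii)] $m_q\le V_q(\kappa)\le m_q\vee(\kappa+m_q/2)$. Moreover, $V_q(\kappa)-\kappa$ is positive and tends to $0$ as $\kappa\to\infty$.
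\item[(iii)] $V_q(\kappa)=m_q$ if and only if $\kappa\le\kappa_q^*$, where
\[
\kappa_q^*=\inf_{G(\{0\})>0}\frac{m_q-B(G)}{G(\{0\})}
\qquad\text{satisfies}\qquad \frac{m_q}2<\kappa_q^*<m_q .
\]
\item[(iv)] The infimum in \eqref{eq:V} may be restricted to rules $T=\mathrm{id}+g$ with $g\in\cG$.
\end{enumerate}
\end{lemma}

The next bound is non-asymptotic and has no remainder term. It uses a block prior, as in \cite{J,BMNT}, but each block is allowed to be empty. This reduces the problem to one dimension for every design and every $s\ge1$.

\begin{theorem}\label{th:low}
In model \eqref{eq:reg}, let $\varrho=\min_j\P(\|X_j\|\le1)$. For every $\eta\in[0,1]$ and every finitely supported probability measure $F$ on $\{|u|\ge a\}$,
\[
\phi_q^X(s,a)\ge\varrho\,s\,B\big(\eta d\,\delta_0+(1-\eta)F\big).
\]
\end{theorem}

\begin{proposition}\label{prop:low}
With the same notation, $\phi_q^X(s,a)\ge(1-o(1))\varrho\,sV_q(\kappa(a))$, uniformly in $a$ and in the design.
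\end{proposition}

In model \eqref{eq:seq}, and for any deterministic design with unit columns, we have $\varrho=1$.

\section{Sharp scaled minimax estimators}

We return to model \eqref{eq:seq}. Given $g\in\cG$, consider the estimator
\begin{equation}\label{eq:est}
\hat\beta_j=H(Y_j)\1\{|Y_j|\ge t_+\},\qquad H(y)=y+\sign(y)\,g(|y|-a).
\end{equation}
It is hard thresholding with a correction near $\pm a$. We take $g=0$ when $\kappa(a)\to\infty$. Otherwise we choose $g$ so that $\mathrm{id}+g$ is nearly optimal in \eqref{eq:V}.

\begin{theorem}\label{th:main}
For every $q\ge1$, as $s/p\to0$,
\[
\sup_{a>0}\left|\frac{\phi_q(s,a)}{sV_q(\kappa(a))}-1\right|\longrightarrow0 .
\]
In particular, $\phi_q(s,a)\sim s\lambda^qQ(a-\lambda)$ whenever $\kappa(a)\to\infty$.
\end{theorem}

\begin{corollary}\label{cor:exact}
Exact estimation is possible if and only if $\limsup\kappa(a)\le\kappa_q^*$. With $z_\lambda=\sqrt{2q\log\lambda}$, this is the condition
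\[
a\ \ge\ \lambda+z_\lambda-\frac{\log(\sqrt{2\pi}\,\kappa_q^*z_\lambda)+o(1)}{z_\lambda}.
\]
\end{corollary}

The correction in \eqref{eq:est} cannot be replaced by a better choice of threshold.

\begin{proposition}\label{prop:hard}
Let $\hat\beta^t_j=Y_j\1\{|Y_j|\ge t\}$. Then $\inf_{t\ge0}\cR(\hat\beta^t,a)\sim s(m_q+\kappa(a))$ uniformly in $a$. When $\kappa(a)\to\kappa_q^*$, this exceeds the minimax risk by the factor $1+\kappa_q^*/m_q>3/2$.
\end{proposition}

\begin{remark}
In \cite{N19}, the window is parametrized by $a_q(\epsilon)=\sqrt{2L+q\epsilon\log L}+\sqrt{q\epsilon\log L}$, where $L=\log(p/s-1)$. For fixed $\epsilon\in[0,1)$, Theorem~\ref{th:main} gives $\phi_q/\Phi_o\to2^{q\epsilon/2-1}$ at $a_q(\epsilon)$. So the upper constant stated there needs an adjustment when $q\epsilon>2$. Also, $\kappa(a_q(1))\to0$, so the condition $a\ge a_q(1)$ is sufficient for exact estimation but not necessary.
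\end{remark}

For completeness, we combine Theorem~\ref{th:main} with the standard minimax Bayes argument \cite{J} to get a scalar description with no assumption on $s/p$.

\begin{proposition}\label{prop:dense}
Let $\mathcal P$ be the set of finitely supported probability measures $\pi$ on $\{0\}\cup\{|u|\ge a\}$ with $\pi(\{0\})\ge1-s/p$. As $p\to\infty$, we have $\phi_q(s,a)\sim p\sup_{\pi\in\mathcal P}B(\pi)$, uniformly in $1\le s\le p$ and $a>0$.
\end{proposition}

\section{Adaptive scaled minimax estimators}

We first select coordinates by a step-up rule of the type used in \cite{ABDJ}. For $0<x\le p$, set
\[
\ell_x=\sqrt{2\log(100p/x)},\qquad t_x=\ell_x+\ell_x^{-1/2}.
\]
Order the observations as $|Y|_{(1)}\ge\dots\ge|Y|_{(p)}$. Let $\hat k$ be the largest $k$ with $|Y|_{(k)}\ge t_k$, or $0$ if there is none. Let $\hat S$ index the $\hat k$ largest values of $|Y_j|$.

\begin{proposition}\label{prop:stepup}
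The estimator $\bar\beta_j=Y_j\1\{j\in\hat S\}$ satisfies, uniformly in $a$,
\[
\cR(\bar\beta,a)\le(1+o(1))s(m_q+\kappa(a))\le(2+o(1))\phi_q(s,a).
\]
\end{proposition}

To remove the factor $2$, we learn the correction $g$ from the selected coordinates, following the compound decision idea of Robbins \cite{Robbins}. Enumerate $\cG$ as $g_1=0,g_2,\dots$, and put $\rho_l(\theta)=r(\mathrm{id}+g_l,\theta)-m_q$. For $l\le N$, fix $\psi_{l,N}\in\cG$ such that
\begin{equation}\label{eq:psi}
\sup_{\theta\in\R}|\E\psi_{l,N}(\theta+Z)-\rho_l(\theta)|\le1/N .
\end{equation}
The Appendix shows that such functions exist. Let $C_N\ge N$ be a non-decreasing sequence bounding the sup norms and Lipschitz constants of $g_l$ and $\psi_{l,N}$ for $l\le N$. All these objects depend only on $q$.

Let $\hat N$ be the largest $N$ with $C_N\le\log(\hat k\wedge\ell_{\hat k})$. If $\hat k=0$ or there is no such $N$, set $\hat\beta^{\rm ad}=\bar\beta$. Otherwise let
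\[
\hat a=\ell_{\hat k}+\sqrt{2q\log\ell_{\hat k}},\qquad
\hat l\in\operatorname*{arg\,min}_{l\le\hat N}\sum_{j\in\hat S}\psi_{l,\hat N}(|Y_j|-\hat a),
\]
\[
\hat\beta^{\rm ad}_j=\big(Y_j+\sign(Y_j)\,g_{\hat l}(|Y_j|-\hat a)\big)\1\{j\in\hat S\}.
\]
This estimator uses neither $s$ nor $a$.

\begin{theorem}\label{th:ad}
Let $q\ge1$.
\begin{enumerate}
\item[(i)] If $s\to\infty$ and $s/p\to0$, then $\sup_{a>0}\cR(\hat\beta^{\rm ad},a)/\phi_q(s,a)\to1$.
\item[(ii)] For every fixed $s$, even among estimators that know $s$,
\[
\liminf_{p\to\infty}\ \inf_{\hat\beta}\ \sup_{a>0}\frac{\cR(\hat\beta,a)}{\phi_q(s,a)}>1 .
\]
\end{enumerate}
\end{theorem}

\section{Scaled minimax estimation under Gaussian design}

The first order results of \cite{N20,GGWM} require only $n\gg s\lambda^2$. The shape of the transition is more sensitive to the sample size.

\begin{theorem}\label{th:gauss}
In model \eqref{eq:reg}, let $X$ have i.i.d.\ $\mathcal N(0,1/n)$ entries, and let $s/p\to0$. If
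\begin{equation}\label{eq:n}
\frac{n}{\lambda^3(s+\sqrt{\log\lambda})}\longrightarrow\infty,
\end{equation}
then $\phi_q^X(s,a)\sim sV_q(\kappa(a))$ uniformly in $a>0$, for every $q\ge1$. Conversely, if this conclusion holds for $q=2$, then \eqref{eq:n} holds.
\end{theorem}

\section{Conclusion}
We have determined the asymptotic scaled minimax risk at every signal strength. This gives the threshold for exact estimation and the exact condition for sharp adaptation. Some points remain open. We have variational formulas for $V_q$ and $\kappa_q^*$, but no closed form. The necessity of \eqref{eq:n} is proved only for $q=2$. The estimator behind Theorem~\ref{th:gauss} uses best subset selection, so we make no claim about polynomial time in that model.

\appendix
\section*{Appendix}

We use the Gaussian tail bounds
\[
\frac{\varphi(y)}{Q(y)}\le1+y_+\quad(y\in\R),\qquad
2Q(t)\le e^{-t^2/2},\quad \E|Z|^q\1\{|Z|\ge t\}\le Ct^qe^{-t^2/2}\quad(t\ge1).
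\]
We also use the minimax theorem \cite[Chapter 4 and Appendix A]{J}: in the Gaussian location model, for a non-negative loss that is convex and continuous in the action, the infimum over rules and the supremum over a convex set of priors of the integrated risk can be interchanged.

To prove a statement uniformly in $a$, it suffices to prove it along an arbitrary sequence of values of $a$. Passing to a subsequence, we always assume that
\[
\kappa(a)\to\kappa_0\in[0,\infty].
\]
If $\kappa_0<\infty$, then $a-\lambda\to\infty$. If $\kappa_0>0$, then eventually $a\le\lambda+x_\lambda$. We abbreviate $r_g(\theta)=r(\mathrm{id}+g,\theta)$.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:V}}]
(i) Apply the minimax theorem to the loss $|z-\theta|^q+\kappa\1\{\theta=0\}$.

(ii) The minimax risk over $\R$ is $m_q$, so there are finitely supported priors with Bayes risk arbitrarily close to $m_q$. Translating them into $[0,\infty)$ gives $V_q\ge m_q$. The rule $x_+$ has risk $m_q/2$ at zero and risk strictly below $m_q$ at every $\theta\ge0$. This gives the upper bound. The rule $(x-u)_+$ has bounded risk on $[0,\infty)$, and its risk at zero tends to $0$ as $u\to\infty$. Hence $V_q(\kappa)-\kappa\to0$.

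For positivity, fix $h>1$ with $(h-1)^q\ge2(\kappa+1)$. By the Cauchy--Schwarz and Markov inequalities,
\[
\P(|T(h+Z)|>1)\le e^{h^2/2}r(T,0)^{1/2}.
\]
So every rule has either $r(T,0)\ge e^{-h^2}/4$ or $r(T,h)\ge\kappa+1$. Thus $V_q(\kappa)>\kappa$.

(iii) The equivalence follows from (i) and $V_q\ge m_q$. By (ii), $\kappa_q^*<V_q(\kappa_q^*)=m_q$. It remains to find a rule with risk at most $m_q$ on $[0,\infty)$ and below $m_q/2$ at zero. Choose $c\in(0,1)$ with $c\int_2^3x^{q-1}\varphi<\int_1^2x^{q-1}\varphi$, and set
\[
T_\epsilon(x)=x_+-\epsilon\1_{[1,2)}(x)+c\epsilon\1_{[2,3)}(x),\qquad0\le\epsilon\le1 .
\]
The derivative of $r(T_\epsilon,0)$ at $\epsilon=0$ is negative. For $\theta\ge5$,
\[
r(T_\epsilon,\theta)-r(T_0,\theta)\le q\epsilon\big[\theta^{q-1}\P(1\le\theta+Z<2)-c(\theta-4)^{q-1}\P(2\le\theta+Z<3)\big].
\]
The bracket is negative for $\theta$ larger than some $\theta_0$ that does not depend on $\epsilon$. On $[0,\theta_0]$, the risk of $T_\epsilon$ converges uniformly to that of $T_0$, whose maximum there is below $m_q$. Any sufficiently small $\epsilon>0$ therefore works.

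(iv) Take $T$ with $v(T,\kappa)<\infty$. Replacing $T$ by the identity on $(-\infty,-L)$ raises its risk on $[0,\infty)$ by at most $\E|Z|^q\1\{Z<-L\}$. So we may assume that $g=T-\mathrm{id}$ vanishes there. The risk bound at $\theta=x_+$ then gives $\sup_x\int_x^{x+1}|g|^q<\infty$, and hence $\sup_\theta\E|Z|\,|Z+g(\theta+Z)|^q<\infty$. Let $\chi(x)=(1-x_+/L')_+$. By convexity of the loss and the bound $|\chi(\theta+Z)-\chi(\theta)|\le|Z|/L'$,
\[
r_{\chi g}(\theta)\le\chi(\theta)r_g(\theta)+(1-\chi(\theta))m_q+C/L' .
\]
As $\chi(0)=1$ and $m_q\le v(T,\kappa)$, we get $v(\mathrm{id}+\chi g,\kappa)\le v(T,\kappa)+C/L'$. Finally, $\chi g\in L^q(\R)$, the set $\cG$ is dense in $L^q(\R)$, and $|r_f^{1/q}-r_{\tilde f}^{1/q}|\le\|f-\tilde f\|_{L^q(\R)}$ by Minkowski's inequality.
\end{proof}

The cost of missing an entry of size $b$ will be bounded by a function $M(b)\ge0$, depending on $(p,s,a)$, with the following property:
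\begin{equation}\label{eq:P}
\begin{aligned}
&\sup_{b\ge a}M(b)\le(1+o(1))\kappa(a)+o(1),\\
&\sup_{b\ge a+h}M(b)\to0\quad\text{for each fixed }h>0,\text{ if }\kappa_0<\infty .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:tail}
Let $t=\lambda+o(1/x_\lambda)$.
\begin{enumerate}
\item[(a)] $Q(b-t)\sim Q(b-\lambda)$ uniformly in $b\le\lambda+x_\lambda$, and $\sup_{b\ge\lambda+x_\lambda}b^qQ(b-\lambda-1)\to0$.
\item[(b)] The function $M(b)=b^qQ(b-t)$ satisfies \eqref{eq:P}.
\item[(c)] If $M$ satisfies \eqref{eq:P}, $\kappa_0<\infty$ and $g\in\cG$ is fixed, then
\[
\sup_{b\ge a}\{r_g(b-a)+M(b)\}\le v(\mathrm{id}+g,\kappa_0)+o(1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim of (a) follows from $|(\log Q)'(y)|\le1+y_+$. For $x\ge x_\lambda$ and large $\lambda$,
\[
(\lambda+x)^qQ(x-1)\le\lambda^q(1+x)^qe^{-(x-1)^2/2}\le\lambda^qe^{-x^2/3}\le\lambda^{-q/3},
\]
which gives the second. By (a), $b^qQ(b-t)\le(1+o(1))\kappa(b)+o(1)$ uniformly in $b$. Since $\kappa$ is decreasing and $\kappa(a+h)\le e^{-h(a-\lambda)}\kappa(a)$, we obtain (b). For (c), split the supremum at $a+h$, and then let $h\to0$ using the continuity of $r_g$.
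\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:low}}]
Take $s$ disjoint blocks of $d$ coordinates, and set all other coordinates to zero. Independently, each block is empty with probability $\eta$. Otherwise it has one non-zero entry, at a uniform position and with value drawn from $F$. This prior is supported on $\Omega_{s,a}$.

Fix a block $J$ and condition on the part $\gamma$ of $\beta$ outside $J$. Let $e_j$ be the canonical basis vectors. After dropping non-negative terms, the Bayes risk on $J$ is at least
\[
\frac1d\sum_{j\in J}\Big[\eta d\,\E_\gamma|\hat\beta_j|^q+(1-\eta)\int\E_{\gamma+ue_j}|\hat\beta_j-u|^qF(du)\Big].
\]
In the $j$th term, condition on $X$ and suppose that $\|X_j\|\le1$. From one observation $W\sim\mathcal N(u,1)$ and an independent standard Gaussian vector $\xi'$, form
\[
X\gamma+WX_j+(\mathbb I_n-X_jX_j^\top)^{1/2}\xi' .
\]
This vector has the law of $Y$ under $\gamma+ue_j$. So $\hat\beta_j$ is a randomized rule based on $W$. By \eqref{eq:B}, randomization does not lower the Bayes risk. Each bracket is therefore at least $\varrho B(\eta d\,\delta_0+(1-\eta)F)$. Summing over the blocks finishes the proof.
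\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:low}}]
Theorem~\ref{th:low} with $\eta=0$ gives $\phi_q^X\ge\varrho sm_q$, which settles the case $\kappa_0=0$.

Let $\kappa_0>0$ and $b=a\vee(\lambda-x_\lambda)$. Then $b\sim\lambda$ and $\kappa(b)\sim\kappa(a)$. Fix $G$ as in Lemma~\ref{lem:V}, let $F$ be its translate by $b$, and take $\eta=1/\lambda$. With $w=d/\lambda$, we get
\[
\phi_q^X(s,a)\ge(1-1/\lambda)\varrho sB(w\delta_0+F).
\]
Split the outer integral in \eqref{eq:B} at $t_-$. For $y\le t_-$ and large $\lambda$,
\[
\frac{w\varphi(y)}{\varphi(y-b)}\ge we^{-t_-^2/2}\ge\frac{ce^{\sqrt\lambda}}{\lambda}\ge b^q .
\]
Considering $|z|\ge1$ and $|z|<1$ separately, we see that the minimum over $z$ is at least $G(\{0\})(b-1)^q\varphi(y-b)$. By Lemma~\ref{lem:tail}(a), the region $y\le t_-$ thus contributes at least $(1-o(1))G(\{0\})\kappa(a)$. If $\kappa_0=\infty$, take $G=\delta_0$ and use $V_q(\kappa)\sim\kappa$.

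If $\kappa_0<\infty$, then $t_--b\to-\infty$. Dropping the atom $w\delta_0$, the region $y>t_-$ contributes at least
\[
\int_{t_--b}^\infty\min_z\int|z-\theta|^q\varphi(x-\theta)\,G(d\theta)\,dx\longrightarrow B(G).
\]
Hence $\liminf B(w\delta_0+F)\ge B(G)+\kappa_0G(\{0\})$, and Lemma~\ref{lem:V}(i) applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
The lower bound is Proposition~\ref{prop:low}. Let $T$ be the scalar rule in \eqref{eq:est}, with $g\in\cG$ fixed, and with $g=0$ if $\kappa_0=\infty$. Since $g$ is bounded,
\[
p\,r(T,0)\le Cp\,t_+^qe^{-t_+^2/2}\le Cs\lambda^qe^{-\sqrt\lambda}=o(s).
\]
For $b\ge a$, we have $|T(y)-b|^q\le|H(y)-b|^q+b^q\1\{y<t_+\}$. Also $H(y)=y+g(y-a)$ for $y>0$, and either $g=0$ or $a\to\infty$. By symmetry, uniformly in $b\ge a$,
\begin{equation}\label{eq:scalar}
r(T,\pm b)\le r_g(b-a)+b^qQ(b-t_+)+o(1).
\end{equation}
If $\kappa_0=\infty$, Lemma~\ref{lem:tail}(b) bounds the total risk by $(1+o(1))s\kappa(a)$. Otherwise, Lemma~\ref{lem:tail}(c) bounds it by $s\,v(\mathrm{id}+g,\kappa_0)+o(s)$. Lemma~\ref{lem:V}(iv) completes the proof.
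\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:exact}}]
The first claim follows from Theorem~\ref{th:main} and Lemma~\ref{lem:V}(iii). For fixed $\kappa>0$, the relation $Q(x)\sim\varphi(x)/x$ shows that $\lambda^qQ(x)\to\kappa$ at $x=z_\lambda-z_\lambda^{-1}\log(\sqrt{2\pi}\kappa z_\lambda)$. The second claim follows by monotonicity.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:hard}}]
For the upper bound, take $g=0$ in the proof of Theorem~\ref{th:main}. That theorem also gives the lower bound if $\kappa_0\in\{0,\infty\}$. Let $0<\kappa_0<\infty$. If $t\le t_-$, the risk at $\beta=0$ is at least $pQ(t_-)$, and $pQ(t_-)/s\to\infty$. If $t>t_-$, take $s$ entries equal to $a$. The loss on such an entry is $a^q$ when $|Y_j|<t_-$, and at least $(|\xi_j|\wedge a)^q$ otherwise. Since $\P(|Y_j|<t_-)\sim\kappa_0\lambda^{-q}$, its expectation is at least $\kappa_0+m_q-o(1)$.
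\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:dense}}]
The empirical distribution of any $\beta\in\Omega_{s,a}$ lies in $\mathcal P$. So the minimax theorem, applied to coordinatewise rules, gives $\phi_q\le p\sup_{\mathcal P}B$. For the converse, pass to a subsequence on which $s/p$ converges. If the limit is zero, use
\[
p\sup_{\mathcal P}B\le p\,r(T,0)+s\sup_{|b|\ge a}r(T,b)
\]
with the rules $T$ from the proof of Theorem~\ref{th:main}.

If the limit is positive, fix $\eta\in(0,1)$ and take $\pi\in\mathcal P$. Draw the $\beta_j$ independently from $(1-\eta)\pi+\eta\delta_0$. The Bayes risk is at least $(1-\eta)pB(\pi)$, and $\beta\notin\Omega_{s,a}$ with probability at most $e^{-cp}$. Given an estimator, replace it by $Y$ whenever $\|\hat\beta-Y\|_q>2p^2$. This does not increase the loss when $\|\xi\|_q\le p^2$, so it raises the risk by $o(1)$. The new risk is at most $Cp^{2q}$ on all of $\R^p$. Hence $(1-\eta)pB(\pi)\le\phi_q+o(1)$, uniformly in $\pi$. As $\phi_q\ge sm_q$, we conclude by letting $\eta\to0$.
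\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:stepup}}]
Fix $\beta\in\Omega_{s,a}$ and let $S=S_\beta$. The function $x\mapsto t_x$ is decreasing, and
\[
p\,\P(|Z|\ge t_x)\le x/100,\qquad p\,\E|Z|^q\1\{|Z|\ge t_x\}\le Cx/\ell_x .
\]

\emph{False positives.} Let $F_0=\sum_{j\in\hat S\setminus S}|Y_j|^q$. On $\{\hat k\le2s\}$, all selected values are at least $t_{2s}$, so this event contributes at most $Cs/\lambda$ to $\E F_0$. If $\hat k=k>2s$, then at least $k-s$ null coordinates exceed $t_k$ in absolute value. Each of them is thus accompanied by at least $k/3$ others. The probability that at least $k/3$ null coordinates exceed $t_k$ is at most $(3e/100)^{k/3}\le2^{-k}$. By independence,
\begin{equation}\label{eq:FP}
\E F_0\le Cs/\lambda+C\sum_{k\le p}k2^{-k}/\ell_k\le Cs/\lambda .
\end{equation}
The last step follows by splitting the sum at $\sqrt p$.

\emph{Missed entries.} Put $k_0=s\lambda^{-q-1}$, $t=t_{k_0}=\lambda+O(\lambda^{-1/2})$ and $M(b)=b^qQ(b-t)$. An unselected coordinate $j$ of rank $k$ has $|Y_j|<t_k$. If $k>k_0$, then $|Y_j|<t$. If $k\le k_0$, then $|\beta_j|^q\le(2t_k)^q+|2\xi_j|^q\1\{|\xi_j|>t\}$. Moreover, $\sum_{k\le k_0}t_k^q\le\int_0^{k_0}t_x^q\,dx\le Ck_0\lambda^q=o(s)$. Therefore
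\begin{equation}\label{eq:FN}
\E\sum_{j\in S\setminus\hat S}|\beta_j|^q\le\sum_{j\in S}M(|\beta_j|)+o(s).
\end{equation}
The coordinates in $S\cap\hat S$ contribute at most $sm_q$. Lemma~\ref{lem:tail}(b) gives the first inequality of the proposition, and $V_q(\kappa)\ge m_q\vee\kappa$ gives the second.

For later use, the same argument gives $\E|S\setminus\hat S|\le k_0+sQ(a-t)$. With $|\hat S\setminus S|\le F_0$ and Lemma~\ref{lem:tail}(a), this yields
\begin{equation}\label{eq:Ham}
\E|S\triangle\hat S|\le Cs(1+\kappa(a))/\lambda .
\end{equation}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:ad}(i)}]
Each $\rho_l$ belongs to $C_0(\R)$. A finite signed measure $\nu$ that annihilates $\psi*\varphi$ for all $\psi\in C_c(\R)$ satisfies $\nu*\varphi=0$, so $\nu=0$ by the Fourier transform. These convolutions are therefore dense in $C_0(\R)$. As $\cG$ is uniformly dense in $C_c(\R)$, the functions in \eqref{eq:psi} exist.

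Keep the notation of the previous proof, and set
\[
u=s\wedge\lambda\to\infty,\quad k_1=s/\sqrt u,\quad\cE=\{k_1<\hat k\le2s\},\quad\omega=s(1+\kappa(a)).
\]
All estimates below are uniform in $\beta\in\Omega_{s,a}$. The correction is bounded by $D=\log(\hat k\wedge\ell_{\hat k})\le t_{\hat k}$, with $D=0$ if $\hat k=0$. So the loss on $\hat S\setminus S$ is at most $2^qF_0$. By \eqref{eq:FP} and \eqref{eq:FN},
\begin{equation}\label{eq:dec}
\E\|\hat\beta^{\rm ad}-\beta\|_q^q\le\sum_{j\in S}\big(m_q+M(|\beta_j|)\big)+\E\Delta+o(s),
\quad\Delta=\sum_{j\in S\cap\hat S}\big(|\hat\beta^{\rm ad}_j-\beta_j|^q-|\xi_j|^q\big).
\end{equation}

\emph{Step 1: outside $\cE$.} For each $\epsilon>0$, we have $\Delta\le\epsilon\sum_{j\in S}|\xi_j|^q+C_\epsilon\hat kD^q$. If $\hat k>2s$, then $\hat kD^q\le2F_0$. If $\hat k\le k_1$, then $\hat kD^q\le Ck_1(k_1\wedge\ell_{k_1})^{1/4}\le Csu^{-1/4}$, because $x(x\wedge\ell_x)^{1/4}$ is increasing. Hence $\E\Delta\1_{\cE^c}\le o(s)$.

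\emph{Step 2: reduction to independent sums.} Put $L=\log(2u)$ and $a_0=\lambda+z_\lambda$. On $\cE$, we have $\sqrt u\le\hat k\wedge\ell_{\hat k}\le2u$. Thus $C_{\hat N}\le L$, and $\hat N\ge N_u$ for a deterministic $N_u\to\infty$. Also $|\hat a-a_0|\le\epsilon_\lambda:=C\log\lambda/\lambda$ on $\cE$.

For $j\in S$, set $\theta_j=|\beta_j|-a_0$ and $Z_j=\sign(\beta_j)\xi_j$, and define
\[
A_l=\sum_{j\in S}\big(|Z_j+g_l(\theta_j+Z_j)|^q-|Z_j|^q\big),\qquad
\Psi_{l,N}=\sum_{j\in S}\psi_{l,N}(\theta_j+Z_j).
\]
Let $\mathcal B$ consist of $S\triangle\hat S$ and of those $j\in S\cap\hat S$ for which $Y_j$ and $\beta_j$ have opposite signs. On $\cE$, the latter indices have $Z_j\le-\lambda$. By \eqref{eq:Ham}, $\E|\mathcal B|\1_\cE\le C\omega/\lambda$. For $j\in S\setminus\mathcal B$ we have $|Y_j|-a_0=\theta_j+Z_j$. So on $\cE$, for $l\le\hat N$,
\begin{align*}
\Big|\sum_{j\in\hat S}\psi_{l,\hat N}(|Y_j|-\hat a)-\Psi_{l,\hat N}\Big|&\le2L|\mathcal B|+sL\epsilon_\lambda,\\
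|\Delta-A_{\hat l}|&\le CL^q\sum_{j\in S}(1+|Z_j|)^q\big(\1\{j\in\mathcal B\}+\epsilon_\lambda\big).
\end{align*}
Both right-hand sides, multiplied by $\1_\cE$, have expectation $o(\omega)$. For the second, split according to whether $|Z_j|\le L$, and use $L\to\infty$ and $L\le\log(2\lambda)$.

\emph{Step 3: concentration.} Let $\bar A_l=\E A_l=\sum_{j\in S}\rho_l(\theta_j)$. By \eqref{eq:psi}, $|\E\Psi_{l,N}-\bar A_l|\le s/N$. There are at most $L^2$ pairs $l\le N$ with $C_N\le L$. For each of them, $A_l$ and $\Psi_{l,N}$ have standard deviation at most $CL^q\sqrt s$. The largest deviation of these variables from their means thus has expectation at most $CL^{q+2}\sqrt s$, which is $o(s)$ since $L\le\log(2s)$.

Fix $l$. Eventually $l\le N_u$. The definition of $\hat l$ and the bounds above give $\Delta\le\bar A_l+\mathrm{Rem}$ on $\cE$, where $\E|\mathrm{Rem}|\1_\cE=o(\omega)$. Further, $|\bar A_l|\le C|S|$ and $|S|\1_{\cE^c}\le k_1+|S\triangle\hat S|$, so $\bar A_l\P(\cE^c)=o(\omega)$. With Step 1, we obtain $\E\Delta\le\bar A_l+o(\omega)$. Now \eqref{eq:dec} becomes
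\[
\E\|\hat\beta^{\rm ad}-\beta\|_q^q\le\sum_{j\in S}\big(r_{g_l}(|\beta_j|-a_0)+M(|\beta_j|)\big)+o(\omega).
\]
If $\kappa_0\in\{0,\infty\}$, take $l=1$. Otherwise $a-a_0\to0$, by the expansion in the proof of Corollary~\ref{cor:exact}. Since $r_{g_l}$ is uniformly continuous, Lemma~\ref{lem:tail}(c) and Lemma~\ref{lem:V}(iv) finish the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:ad}(ii)}]
We use a change of measure in the spirit of \cite{BL}. Fix $h>1$ with $(h-1)^q=4m_q$, and set $\epsilon=e^{-sh^2}/16$. By Lemma~\ref{lem:V}(ii), there is $\kappa_0\in(0,\infty)$ with $V_q(\kappa_0)\le\kappa_0+\epsilon$. Choose $a$ with $\kappa(a)=\kappa_0$. Theorem~\ref{th:main} gives $\phi_q(s,a)\le s(\kappa_0+\epsilon+o(1))$ and $\phi_q(s,a+h)\to sm_q$. So it suffices to show, for large $p$, that
\[
\cR(\hat\beta,a)\le s(\kappa_0+2\epsilon)\quad\Longrightarrow\quad\cR(\hat\beta,a+h)\ge2sm_q .
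\]

Let $S$ be a uniform set of $s$ indices and let $j$ be uniform in $S$. Denote by $\P_u$ the law of $(S,j,Y)$ when $\beta=a\1_{S\setminus\{j\}}+ue_j$. Under $\P_0$, given $\beta$ and $Y$, the index $j$ is uniform among the $p-s+1$ null coordinates. The assumed risk bound thus gives $\P_0(|\hat\beta_j|>1)\le C/p$. On $\{Y_j\le t_-\}$, we have $d\P_a/d\P_0\le e^{t_-^2/2}\le Cpe^{-\sqrt\lambda}$. Consequently,
\[
\P_a(|\hat\beta_j|\le1)\ge Q(a-t_-)-Ce^{-\sqrt\lambda}=(\kappa_0+o(1))\lambda^{-q}.
\]
For $a>2$,
\[
|\hat\beta_j-a|^q\ge\1\{|\hat\beta_j-a|>1\}+\big((a-1)^q-1\big)\1\{|\hat\beta_j|\le1\}.
\]
The left-hand side has $\P_a$-expectation at most $\kappa_0+2\epsilon$. Hence $\P_a(|\hat\beta_j-a|>1)\le4\epsilon$ for large $p$.

Now replace $\beta=a\1_S$ by $(a+h)\1_S$. The likelihood ratio has second moment $e^{sh^2}$. By Cauchy--Schwarz, the same event has probability at most $(4\epsilon e^{sh^2})^{1/2}=1/2$ under the new law. On its complement, the loss at $j$ is at least $(h-1)^q=4m_q$. The average risk is therefore at least $2sm_q$.
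\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:gauss}, sufficiency}]
Let $\zeta=\lambda^3(s+x_\lambda)/n\to0$. For the lower bound, put $c_\lambda=1+\lambda^{-5/4}$. Then $\P(\|X_j\|\le c_\lambda)\to1$ and $\phi_q^X(s,a)=c_\lambda^{-q}\phi_q^{X/c_\lambda}(s,c_\lambda a)$. Lemma~\ref{lem:tail}(a) gives $V_q(\kappa(c_\lambda a))\sim V_q(\kappa(a))$, so Proposition~\ref{prop:low} applies.

For the upper bound, we apply one construction twice. In Steps 2 and 3 we therefore allow $p$ or $p-1$ columns, and noise $v_0\xi$ with $1\le v_0^2\le1+16\lambda^2/n$. The estimators do not use $v_0$.

\emph{Step 1: least squares.} Consider $n$ or $n-1$ rows, at most $p$ columns, and noise level at most $2$. Let $\tilde\beta$ be least squares over $s$-sparse vectors. Let $A$ range over the sets of $2s$ columns; there are at most $e^{2s\lambda^2}$ of them. Let $\Pi_A$ be the projection on the span of $X_A$. The least squares inequality gives $\|X(\tilde\beta-\beta)\|\le4\max_A\|\Pi_A\xi\|$. For each $A$ and all $y>0$,
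\[
\P(\|\Pi_A\xi\|^2>y)\le2^se^{-y/4},\quad
\P(s_{\min}(X_A)\le y)\le(2ey)^{n/2},\quad
\P(s_{\max}(X_A)>3)\le e^{-n/2}.
\]
The middle bound follows from \cite[Proposition 10.4]{HMT}: a standard Gaussian $k\times(k+m)$ matrix with $m\ge4$ has pseudoinverse of norm at least $te\sqrt{k+m}/(m+1)$ with probability at most $t^{-(m+1)}$, for $t\ge1$. The last bound is Gaussian concentration. Union bounds now give, for a constant $C_0$ and each fixed $k$,
\begin{equation}\label{eq:LS}
\P\big(\|\tilde\beta-\beta\|^2+\|X(\tilde\beta-\beta)\|^2>C_0s\lambda^2\big)\le e^{-2\lambda^2},\qquad
\E\|\tilde\beta-\beta\|^k\le C(s\lambda^2)^{k/2}.
\end{equation}
The moment bound also appears in \cite{GGWM}.

\emph{Step 2: estimating one entry.} We use a rotation as in \cite{BRD}. Express $(Y,X_{-j})$ in an orthonormal basis, depending only on $X_j$, whose first vector is $X_j/\|X_j\|$. The last $n-1$ rows form a Gaussian regression with parameter $\beta_{-j}$. Let $\tilde\beta^{(j)}$ be the estimator of Step 1 computed from them, and set
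\[
W_j=X_j^\top(Y-X_{-j}\tilde\beta^{(j)})/\|X_j\|^2 .
\]
The first row of the rotated $(\xi,X_{-j})$ is independent of the other rows and of $X_j$. So $W_j=\beta_j+\tau_jZ_j$, where $Z_j\sim\mathcal N(0,1)$ is independent of
\[
\tau_j^2=\big(v_0^2+\|\tilde\beta^{(j)}-\beta_{-j}\|^2/n\big)/\|X_j\|^2 .
\]
By \eqref{eq:LS}, $\P(\tau_j>3/2)\le2e^{-2\lambda^2}$ and $\E|\tau_j-1|^k\to0$ for each fixed $k$, uniformly in $\beta$ and $j$.

\emph{Step 3: selecting one entry.} A \emph{pilot} is an $s$-sparse estimator $\pi$ of $\beta_{-j}$ computed from $(Y,X_{-j})$. Its residual $R^\pi=Y-X_{-j}\pi$ is almost surely non-zero. As in conditional randomization testing \cite{LKJR}, set $K_j^\pi=\sqrt nX_j^\top R^\pi/\|R^\pi\|$. Take one or two pilots, one of which is least squares. With $H$ and $g$ as in the proof of Theorem~\ref{th:main}, define
\begin{equation}\label{eq:regest}
\hat\beta_j=H(W_j)\,\1\big\{|W_j|\ge3\lambda\ \text{ or }\ \max_\pi|K_j^\pi|\ge t_+\big\}.
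\end{equation}
If $\beta_j=0$, then $X_j$ is independent of $R^\pi$, so $K_j^\pi\sim\mathcal N(0,1)$. Also $\P(|W_j|\ge3\lambda)\le3e^{-2\lambda^2}$. By Cauchy--Schwarz,
\[
\E|\hat\beta_j|^q\le C\lambda^qQ(t_+)+Ce^{-\lambda^2}=o(s/p).
\]
Next let $b=|\beta_j|\ge a$, and let $P_j$ be the probability that the indicator in \eqref{eq:regest} vanishes. The Lipschitz constant of $H$ is eventually bounded. Step 2 and the argument for \eqref{eq:scalar} give
\begin{equation}\label{eq:regsig}
\E|\hat\beta_j-\beta_j|^q\le r_g(b-a)+b^qP_j+o(1).
\end{equation}
If $b\ge4\lambda$, then $b^qP_j\le4^q\E|\tau_jZ_j|^q\1\{|\tau_jZ_j|\ge\lambda\}=o(1)$.

Suppose that $b<4\lambda$. Then $Y=X_{-j}\beta_{-j}+\xi'$, where $\xi'=v_0\xi+\beta_jX_j\sim\mathcal N(0,v_1^2\mathbb I_n)$ is independent of $X_{-j}$, and $v_1^2=v_0^2+b^2/n$. Given $(\xi',X_{-j})$, the column $X_j$ is Gaussian with mean $\beta_j\xi'/(nv_1^2)$ and covariance $v_0^2\mathbb I_n/(nv_1^2)$. So $\sign(\beta_j)K_j^\pi$ is conditionally Gaussian with variance $v_0^2/v_1^2=1+O(\lambda^2/n)$ and mean
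\[
\mu=\frac{b\,\|\xi'\|}{v_1^2\sqrt n}\cos\angle(\xi',R^\pi).
\]
Let $D=\min_\pi\|X_{-j}(\pi-\beta_{-j})\|^2$, and consider the minimizing pilot. Outside an event of probability $2e^{-\sqrt\lambda}$, we have $D\le C_0s\lambda^2$ and $\|\xi'\|\ge v_1\sqrt n(1-\lambda^{-5/4})$. Then the cosine is at least $1-D/\|\xi'\|^2\ge1-2D/n$, and
\[
\mu\ge b-C(\lambda^3/n+\lambda^{-1/4})-8\lambda D/n .
\]
It follows that
\begin{equation}\label{eq:miss}
P_j\le\E Q(b-t-\Gamma)+2e^{-\sqrt\lambda},\qquad
\Gamma=\frac{8\lambda}{n}(D\wedge C_0s\lambda^2)\le C\zeta,
\end{equation}
where $t=t_++C(\lambda^3/n+\lambda^{-1/4})=\lambda+o(1/x_\lambda)$.

\emph{Step 4: two passes.} First use \eqref{eq:regest} with $g=0$ and only the least squares pilot. By Step 3 with $q=2$, its squared risk is at most
\begin{equation}\label{eq:first}
Cs\big(1+\lambda^2Q(a-\lambda-1)\big).
\end{equation}
Keep its $s$ largest entries in absolute value, which at most doubles the $\ell_2$ error.

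The final estimator is \eqref{eq:regest} in the original model, with two pilots: least squares, and the procedure just described applied to $(Y,X_{-j})$. When $b<4\lambda$, the latter regression has noise variance $1+b^2/n$, so \eqref{eq:first} applies to it. With $x=(a-\lambda)_+$, the bound on $s_{\max}$ from Step 1 gives
\[
\E\Gamma\le C\zeta\big(\lambda^{-2}+Q(x-1)\big).
\]
Let $M(b)$ be the supremum of $b^qP_j$ over $j$ and $\beta\in\Omega_{s,a}$ with $|\beta_j|=b$. We check \eqref{eq:P}. Since $\Gamma\le C\zeta\to0$, the second line of \eqref{eq:P} follows from \eqref{eq:miss} and Lemma~\ref{lem:tail}. The same bounds give $M(b)=o(1)$ for $b\ge\lambda+x_\lambda$. If $a\le b\le\lambda+x_\lambda$, then $x\le x_\lambda$, and the bound on $\varphi/Q$ gives
\[
b^q\E Q(b-t-\Gamma)\le(1+o(1))\kappa(a)\,\E e^{(2+x)\Gamma}.
\]
As $\Gamma\le1$ eventually,
\[
\E e^{(2+x)\Gamma}-1\le(2+x)e^{2+x}\E\Gamma\le C\zeta(2+x)e^x\big(\lambda^{-2}+Q(x-1)\big)\le C\zeta .
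\]
This proves \eqref{eq:P}. We conclude from \eqref{eq:regsig} as in the proof of Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:gauss}, necessity}]
Let $q=2$. The assumed conclusion implies
\begin{equation}\label{eq:hyp}
\phi_2^X(s,a)\le(1+o(1))s\big(1+\lambda^2Q(a-\lambda)\big)\quad\text{uniformly in }a .
\end{equation}
Throughout, $\beta=a\eta$, where $\eta\in\{0,1\}^p$ has one uniformly placed $1$ in each of $s$ blocks of size $d$, independently across blocks.

\emph{Step 1: $n/(s\lambda^3)\to\infty$.} Let $I(a)$ be the mutual information between $\eta$ and $Y=aX\eta+\xi$ given $X$, when $X$ has $n+1$ rows with $\mathcal N(0,1/n)$ entries. The identity of \cite{GSV} states that
\[
I'(a)=a\,\E\|X\eta-\E(X\eta\mid X,Y)\|^2 .
\]
Each coordinate of $X\eta$ can be predicted by applying a nearly minimax estimator to the other $n$ rows. This gives the first of the bounds
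\begin{equation}\label{eq:I}
I'(a)\le\Big(1+\frac1n\Big)\frac{\phi_2^X(s,a)}a,\qquad
I(a)\le\frac{n+1}2\log\Big(1+\frac{sa^2}n\Big).
\end{equation}
The second is the Gaussian maximum entropy bound.

At $a_2=\lambda+x_\lambda$, some estimator has risk at most $2s$. Decode each block by its largest estimated entry. An error costs at least $a_2^2/2$, so the average error probability is at most $4/\lambda^2$. Fano's inequality in each block gives $I(a_2)\ge s\lambda^2/2-4s$. By the second bound in \eqref{eq:I}, this forces $n\ge cs\lambda^2$.

Fix $K>0$ and let $a_1=\lambda-K$. Integrate the first bound in \eqref{eq:I} over $[a_1,a_2]$, using \eqref{eq:hyp} and $\int_{-K}^KQ=K$. We obtain
\[
I(a_1)\ge\frac{sa_1^2}2-s\lambda\Big(\int_K^\infty Q+o(1)\Big).
\]
Suppose that $n\le As\lambda^3$ along a subsequence, so that $sa_1^2/n\ge1/(2A\lambda)$. The function $\log(1+y)/y$ is decreasing, and at most $1-y/3$ for small $y$. Since $1/n=O(\lambda^{-2})$, the second bound in \eqref{eq:I} gives
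\[
I(a_1)\le\frac{sa_1^2}2-s\lambda\Big(\frac1{12A}-o(1)\Big).
\]
For large $K$, this is a contradiction.

\emph{Step 2: $n/(\lambda^3\sqrt{\log\lambda})\to\infty$.} We use a list version of the channel coding converse of \cite{PPV}. Let $x=\sqrt{\log\lambda}$ and $a=\lambda+x$, so that $Q(x)=\lambda^{-1/2+o(1)}$. Suppose that $n\le A\lambda^3x$ along a subsequence. By \eqref{eq:hyp}, some estimator has Bayes risk at most $(1+o(1))\lambda^2Q(x)$ on some block. Let $j$ be the non-zero position in that block. Let $\mathcal L$ be the set of indices $k$ in the block with $|\hat\beta_k|>1$. Then $\E|\mathcal L|\le\lambda^2$. Replace $\mathcal L$ by the empty set if $|\mathcal L|>\lambda^4$. Markov's inequality gives
\begin{equation}\label{eq:list}
\P(j\notin\mathcal L)\le(1+o(1))Q(x)+\lambda^{-2}=(1+o(1))Q(x).
\end{equation}

Put $v_1^2=1+a^2/n$. Let $\P^*$ be the law obtained by replacing the term $aX_j+\xi$ in $Y$ by an independent $\mathcal N(0,v_1^2\mathbb I_n)$ vector. Under $\P^*$, the index $j$ is independent of $(X,Y)$, so $\P^*(j\in\mathcal L)\le\lambda^4/d$. With $\Lambda=\log(d\P/d\P^*)$, it follows that
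\[
\P(j\notin\mathcal L)\ge\P\big(\Lambda\le\log(d/\lambda^6)\big)-\lambda^{-2}.
\]
Let $U=(aX_j+\xi)/v_1$. Then $\Lambda=n\log v_1+\frac12(U-\xi)^\top(U+\xi)$, and the two Gaussian vectors in this product are independent under $\P$. So $\Lambda$ has the law of $n\log v_1-\tau Z$, where $\tau=a\chi_n/(v_1\sqrt n)$ and $\chi_n$ is a chi variable with $n$ degrees of freedom, independent of $Z$. By Step 1, $\lambda^3/n\to0$. Hence $\tau=\lambda(1+O(\lambda^{-1/2}))$ with probability tending to one, and
\[
n\log v_1-\log(d/\lambda^6)=\lambda x-(1+o(1))\frac{\lambda^4}{4n}+O(\log\lambda).
\]
With $c=1/(5A)$, we conclude that
\[
\P(j\notin\mathcal L)\ge(1-o(1))Q(x-c/x)-\lambda^{-2}=(e^c-o(1))Q(x).
\]
This contradicts \eqref{eq:list}. Steps 1 and 2 together give \eqref{eq:n}.
\end{proof}

\end{document}
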